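\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Canonical forms from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznick proved that a general binary form of degree $d$ is a sum of
powers of forms of prescribed degrees, and of multiples of prescribed
$d$-th powers of linear forms, whenever the constants add up to
$d+1$. We give a half-page proof, without apolarity, by expanding
$(x+zy)^d$ and counting zeros in $z$. We also derive his canonical
form for $n$-ary cubics from a single triangular system of equations,
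and prove his conjecture on powers of linear forms whose coefficients
sum to zero.
\end{abstract}

\maketitle

\section{Introduction and Overview}
\subsection{Introduction}
Write $H_d(\cc^n)$ for the space of complex forms of degree $d$ in $n$
variables. A statement holds for a {\it general} form if it holds off
the zero set of some non-zero polynomial in the coefficients.
Sylvester \cite{S} found in 1851 that a general binary form of degree
$2s-1$ is a sum of $s$ powers of linear forms, as a count of constants
suggests. The principal result of Reznick \cite{R} on binary forms
says that this count remains reliable for powers of forms of any
degrees. It is the case of equality in the following theorem.

\begin{theorem}[{\cite[Theorems 1.6 and 1.8]{R}}]\label{main}
Let $d\ge1$, let $e_1,\dots,e_r$ be positive divisors of $d$, and fix
non-zero, pairwise non-proportional binary linear forms
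$\ell_1,\dots,\ell_m$. If
\begin{equation}\label{E:count}
m+\sum_{k=1}^r(e_k+1)\ge d+1,
\end{equation}
then a general $p\in H_d(\cc^2)$ has a representation
\begin{equation}\label{E:main}
p=\sum_{j=1}^m t_j\ell_j^d+\sum_{k=1}^r f_k^{d/e_k},
\qquad t_j\in\cc,\quad f_k\in H_{e_k}(\cc^2).
\end{equation}
\end{theorem}

For instance, a general binary quartic is $f^2+g^4$, and a general
binary sextic is $f^2+g^3$. With $m=0$ and all $e_k$ equal we recover
\cite[Theorem 1.8]{R}, which has a separate proof there.

The proof in \cite{R} follows Lasker \cite{L}, Wakeford \cite{W} and
Ehrenborg and Rota \cite{ER}. It quotes a Jacobian criterion,
constructs the apolar pairing, and identifies that pairing with the
action of differential operators. It then quotes a theorem translating
apolarity into orders of vanishing, and deduces a family of bases for
$H_d(\cc^2)$; see \cite[2.2, 2.3, 3.1, 3.3, 3.6]{R}. Lundqvist, Oneto,
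Reznick and Shapiro \cite[Theorem 2.3]{LORS} reproved the case of
$m=0$ and equal $e_k$. They use Terracini's Lemma and a theorem of
Geramita and Schenck \cite{GS} on Hilbert functions, as do Catalisano,
Chiantini, Geramita and Oneto \cite[Theorem 3.1]{CCGO} for a related
problem.

Our proof shares one idea with all of these: it starts from powers of
linear forms and perturbs them. The simplification is that the
supporting theory is no longer needed. We use no pairing, differential
operator, determinant or Hilbert function. In their place are the
binomial theorem and the fact that a non-zero polynomial of degree at
most $d$ has at most $d$ zeros.

The other headline results of \cite{R} concern more variables. The
first of them extends the identity
\begin{multline*}
Ax^3+3Bx^2y+3Cxy^2+Dy^3\\
=\frac{(Bx+Cy)^3}{BC}+\Bigl(A-\frac{B^2}C\Bigr)x^3
+\Bigl(D-\frac{C^2}B\Bigr)y^3.
\end{multline*}

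\begin{theorem}[{\cite[Theorem 1.4]{R}}]\label{cubic}
A general $p\in H_3(\cc^n)$ is a sum
$\sum_{1\le i\le j\le n}\ell_{ij}^3$, in which $\ell_{ij}$ is a linear
form in $x_i,\dots,x_j$. The cubes $\ell_{ij}^3$ are uniquely
determined by $p$.
\end{theorem}

Reznick differentiates $p$, applies the triangular canonical form for
quadratics, integrates, and repeats with one variable fewer. We
compare coefficients just once. This needs no auxiliary theorem, and
it gives the cubes explicitly as rational functions of $p$.

\begin{theorem}[{\cite[Theorem 1.10]{R}}]\label{quartic}
A general $p\in H_4(\cc^3)$ equals $q^2+\ell_1^4+\ell_2^4+\ell_3^4$
for some quadratic form $q$ and linear forms $\ell_1,\ell_2,\ell_3$.
\end{theorem}

This is included for completeness. Our proof is Reznick's computation
at a different point, and we claim no real gain for it.

The proof of Theorem \ref{main} also adapts to the next statement,
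which is \cite[Conjecture 1.12]{R} and was checked there for
$2s\le 8$. We know of no earlier proof.

\begin{theorem}\label{zero}
For $s\ge1$, a general $p\in H_{2s}(\cc^2)$ equals
$\sum_{j=0}^s(\al_jx+\be_jy)^{2s}$ for some $\al_j,\be_j\in\cc$ with
$\sum_{j=0}^s(\al_j+\be_j)=0$.
\end{theorem}

\subsection{Outline}
Section 2 contains the whole proof of Theorem \ref{main}. In Section 3
we prove Theorems \ref{cubic} and \ref{quartic}, and in Section 4,
Theorem \ref{zero}.

We quote only one result, a standard theorem of Chevalley
\cite[I.5.3, Theorem 6]{Sh}: {\it if $F:U\to V$ is a polynomial map of
finite-dimensional complex vector spaces, and no non-zero polynomial
vanishes on $F(U)$, then $F(U)$ contains a general point of $V$.} It
serves only to pass from ``dense'' to ``general'', a step which the
earlier proofs of Theorem \ref{main} also require.

\section{Binary forms and the proof of Theorem 1.1}

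The following lemma is the easy half of the classical Jacobian
criterion. The argument by lowest terms is folklore.

\begin{lemma}\label{low}
Let $F:U\to V$ be a polynomial map of finite-dimensional complex
vector spaces, fix $u\in U$, and write
$F(u+\ep v)=F(u)+\ep T(v)+O(\ep^2)$. If $T(U)=V$, then $F(U)$ contains
a general point of $V$.
\end{lemma}
\begin{proof}
Suppose a polynomial $P\ne0$ vanishes on $F(U)$. Let $Q(w)$ be the
lowest non-zero homogeneous part of $P(F(u)+w)$, of degree $\mu$. Then
\[
0=P(F(u+\ep v))=\ep^\mu Q(T(v))+O(\ep^{\mu+1})
\]
for every $v$. So $Q$ vanishes on $T(U)=V$, which is absurd. Now apply
Chevalley's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After changing variables and rescaling the $\ell_j$, we may assume
that $\ell_j=x+a_jy$. Choose $L_k=x+b_ky$ so that all the numbers
$a_j,b_k$ are distinct. In \eqref{E:main}, replace $t_j$ by $\ep t_j$
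and $f_k$ by $L_k^{e_k}+\ep g_k$, where $g_k\in H_{e_k}(\cc^2)$. The
coefficient of $\ep$ is
\[
\sum_{j=1}^m t_j\ell_j^d+\sum_{k=1}^r\frac d{e_k}L_k^{d-e_k}g_k.
\]
These forms make up a subspace $W$, and by Lemma \ref{low} it suffices
to show that $W=H_d(\cc^2)$.

Let brackets denote classes modulo $W$, and put
$\phi(z)=[(x+zy)^d]$. For each $k$, the binomial theorem gives
\begin{equation}\label{E:binom}
\phi(z)=\sum_{i=0}^d\binom di z^i\,[x^{d-i}y^i]
=\sum_{i=0}^d\binom di(z-b_k)^i\,[L_k^{d-i}y^i].
\end{equation}
In the second sum the terms with $i\le e_k$ are zero, so $b_k$ is a
zero of $\phi$ of multiplicity at least $e_k+1$. Also
$\phi(a_j)=[\ell_j^d]=0$. By \eqref{E:count}, each coordinate of
$\phi$ is thus a polynomial of degree at most $d$ with at least $d+1$
zeros, and so $\phi=0$. The first sum now shows that $W$ contains
every monomial.
\end{proof}

\begin{remark}
The equality $W=H_d(\cc^2)$ is itself classical. It is a form of
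Jordan's Lemma \cite[Appendix III]{GY}, and it is dual to the
uniqueness of Hermite interpolation. Reznick reaches the same count of
zeros through apolarity in \cite[Corollary 3.6]{R}; in
\eqref{E:binom} it is read off directly.
\end{remark}

\section{Cubics, quartics and proofs of Theorems 1.2 and 1.3}

In Theorem \ref{cubic}, the summand $\ell_{ij}^3$ is made responsible
for the monomials $x_ix_kx_j$ with $i\le k\le j$. Any other summand
which contains one of these belongs to a strictly larger interval of
indices. As in Gaussian elimination, we can therefore solve for the
summands one at a time.

\begin{proof}[Proof of Theorem \ref{cubic}]
Write a cubic as $p=\sum_{i,k,j=1}^n p_{ikj}x_ix_kx_j$, with $p_{ikj}$
symmetric in its indices. Given non-zero numbers $u_{ikj}$ for
$1\le i\le k\le j\le n$, put
\begin{equation}\label{E:cube}
C_{ij}=\frac1{u_{iij}u_{ijj}}\Bigl(\sum_{k=i}^j u_{ikj}x_k\Bigr)^3.
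\end{equation}
This is the cube of a linear form in $x_i,\dots,x_j$, and
$(C_{ij})_{ikj}=u_{ikj}$. Since $(C_{ab})_{ikj}=0$ unless
$[a,b]\supseteq[i,j]$, the equation $p=\sum C_{ij}$ is equivalent to
\begin{equation}\label{E:rec}
u_{ikj}=p_{ikj}-\sum_{[a,b]\supsetneq[i,j]}
\frac{u_{aib}u_{akb}u_{ajb}}{u_{aab}u_{abb}},
\qquad i\le k\le j.
\end{equation}
Use \eqref{E:rec} to define the $u_{ikj}$, by downward induction on
$j-i$. Each $u_{ikj}$ is then $p_{ikj}$ minus a rational function of
coefficients belonging to strictly larger intervals, so it is not
identically zero. Hence, for general $p$, all the $u_{ikj}$ are
defined and non-zero, and $p=\sum C_{ij}$.

For uniqueness, let $\sum\ell_{ij}^3$ be any representation of such a
$p$. Fix $[i,j]$, write $\ell_{ij}=\sum_{k=i}^jt_kx_k$, and assume
inductively that $\ell_{ab}^3=C_{ab}$ whenever
$[a,b]\supsetneq[i,j]$. Comparing coefficients gives
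$t_it_kt_j=u_{ikj}$. Therefore $\sum_ku_{ikj}x_k=t_it_j\ell_{ij}$ and
$(t_it_j)^3=u_{iij}u_{ijj}\ne0$, so $\ell_{ij}^3=C_{ij}$ by
\eqref{E:cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
Apply Lemma \ref{low} at $q=x_1^2+x_2^2+x_3^2$ and $\ell_i=x_i$. The
image of $T$ is spanned by the quartic multiples of $q$, $x_1^3$,
$x_2^3$ and $x_3^3$. Modulo multiples of the three cubes,
\[
x_1x_2\,q\equiv x_1x_2x_3^2,\qquad
(x_1^2+x_2^2-x_3^2)\,q\equiv2x_1^2x_2^2.
\]
By symmetry, the image contains every quartic monomial.
\end{proof}

\section{A linear constraint and the proof of Theorem 1.4}

We return to the polynomial $\phi$ of \eqref{E:binom}. This time we
count the zeros of $\phi$ minus a constant.

\begin{proof}[Proof of Theorem \ref{zero}]
Let $d=2s$. After the substitution $y\mapsto x+y$, the constraint says
that the coefficients of $x$ in the $s+1$ linear forms add up to zero.
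Let $U$ be the vector space of such $(s+1)$-tuples, and apply Lemma
\ref{low} to the sum of their $d$-th powers, at the point
\[
L_0=-sx,\qquad L_j=x+jy\quad(1\le j\le s).
\]
The image of $T$ is
\[
W=\Bigl\{\sum_{j=0}^sL_j^{d-1}g_j:(g_0,\dots,g_s)\in U\Bigr\}.
\]
Taking $g_j=y$ and the other entries zero, we see that
$yL_j^{d-1}\in W$ for $0\le j\le s$. Taking $g_0=-x$, $g_j=L_j$ and
the other entries zero, we see that $L_j^d+s^{d-1}x^d\in W$ for
$1\le j\le s$.

Put $\phi(z)=[(x+zy)^d]$ modulo $W$, and $c=-s^{d-1}\phi(0)$. We have
just shown that
\[
\phi'(j)=0\quad(0\le j\le s),\qquad \phi(j)=c\quad(1\le j\le s).
\]
Since $\deg\phi\le2s$, it follows that $\phi(z)=c+\kappa h(z)$, where
$\kappa$ is a constant vector and $h(z)=\prod_{j=1}^s(z-j)^2$. But
$\phi'(0)=0$, while $h'(0)=-2(s!)^2\sum_{j=1}^s1/j\ne0$, so
$\kappa=0$. Thus $\phi$ is the constant $c$, and $c=-s^{d-1}c$ forces
$c=0$. As before, $\phi=0$ means that $W$ contains every monomial.
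\end{proof}

\begin{thebibliography}{99}

\bibitem{CCGO} M. V. Catalisano, L. Chiantini, A. V. Geramita and
A. Oneto, {\it Waring-like decompositions of polynomials, 1}, Linear
Algebra Appl. {\bf 533} (2017), 311--325; arXiv:1511.07789.

\bibitem{ER} R. Ehrenborg and G.-C. Rota, {\it Apolarity and canonical
forms for homogeneous polynomials}, European J. Combin. {\bf 14}
(1993), 157--181.

\bibitem{GS} A. V. Geramita and H. Schenck, {\it Fat points, inverse
systems, and piecewise polynomial functions}, J. Algebra {\bf 204}
(1998), 116--128.

\bibitem{GY} J. H. Grace and A. Young, {\it The Algebra of
Invariants}, Cambridge University Press, 1903.

\bibitem{L} E. Lasker, {\it Zur Theorie der kanonischen Formen}, Math.
Ann. {\bf 58} (1904), 434--440.

\bibitem{LORS} S. Lundqvist, A. Oneto, B. Reznick and B. Shapiro,
{\it On generic and maximal $k$-ranks of binary forms}, J. Pure Appl.
Algebra {\bf 223} (2019), 2062--2079; arXiv:1711.05014.

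\bibitem{R} B. Reznick, {\it Some new canonical forms for
polynomials}, Pacific J. Math. {\bf 266} (2013), 185--220;
arXiv:1203.5722.

\bibitem{Sh} I. R. Shafarevich, {\it Basic Algebraic Geometry 1},
2nd ed., Springer, 1994.

\bibitem{S} J. J. Sylvester, {\it On a remarkable discovery in the
theory of canonical forms and of hyperdeterminants}, Philos. Mag. (4)
{\bf 2} (1851), 391--410.

\bibitem{W} E. K. Wakeford, {\it On canonical forms}, Proc. London
Math. Soc. (2) {\bf 18} (1920), 403--410.

\end{thebibliography}
\end{document}
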